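\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\col}[1]{\langle #1\rangle}
\newcommand{\dg}{^{\dagger}}

\title{On Catalysts and Traces of Contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A trace on a monoidal category describes what a process does when one
  of its outputs is wired to one of its inputs. Fairbanks and Selinger,
  generalizing work of Bartha, showed that the unitaries, isometries,
  coisometries, and contractions of a dagger additive category with
  Moore-Penrose pseudoinverses are traced with respect to the direct
  sum. In this paper, we give a short and self-contained proof of their
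  theorem. We define the trace by a steady-state equation. One
  conservation law shows that this equation can be solved, that its
  output is unique, and that the output is again a contraction. The
  trace axioms then follow by substitution.
\end{abstract}

\section{Introduction}

Consider a map $f\colon A\oplus X\to B\oplus X$, and imagine connecting
its output $X$ to its input $X$. The resulting loop is in a steady state
when whatever enters $f$ along $X$ comes out unchanged. This suggests
that the trace of $f$ should be a map $t\colon A\to B$ such that
\begin{equation}\label{eqn:steady}
  f\begin{pmatrix}1\\x\end{pmatrix}=\begin{pmatrix}t\\x\end{pmatrix}
  \qquad\text{for some } x\colon A\to X.
\end{equation}
For a general linear map $f$, there may be no such $t$, or there may be
many. We will see that for a contraction there is exactly one.

Bartha \cite{Bartha} proved that the isometries between finite
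dimensional Hilbert spaces are traced with respect to $\oplus$, and
Andr\'es-Mart\'inez \cite{AM} extended this to contractions. Earlier,
Kostrykin and Schrader \cite{KS} had studied a related associative
product of unitary scattering matrices. Fairbanks and Selinger then
showed that only algebraic hypotheses are needed.

\begin{theorem}[Fairbanks and Selinger \cite{FS}]\label{thm:main}
  In a dagger additive category with pseudoinverses, the unitaries, the
  isometries, the coisometries, and the contractions form four monoidal
  subcategories, each of which carries a total trace. The unitaries and
  the contractions are closed under the dagger, and on them the trace is
  a dagger trace.
\end{theorem}

Their proof takes the trace axioms from a theorem of Malherbe, Scott, and
Selinger \cite{MSS} on the kernel-image partial trace. To show that this
trace is total, they prove that a certain map is range hermitian (EP),
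pass to the dagger idempotent completion, and decompose $X$ as a direct
sum. A separate matrix calculation shows that the trace preserves
isometries, and the case of contractions is reduced to that calculation.

The proof given here needs none of these steps, and assumes only the
matrix calculus of biproducts. In a nutshell, the two occurrences of $x$
in \eqref{eqn:steady} contribute equally to the squared norms of the two
sides, so they cancel. It follows that $t$ is a contraction, and that a
zero input can only produce a zero output. The latter fact gives the
uniqueness of $t$ when applied to $f$, and the existence of $t$ when
applied to $f\dg$.

The equation \eqref{eqn:steady} and the name \emph{catalyst} for $x$ are
taken from the work of Belovs, Jeffery, and Yolcu on quantum algorithms
\cite{BJY}. For a unitary on a finite dimensional Hilbert space, they
prove that $t$ exists, is unique, and is unitary (their Theorem~5.1), as
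well as a transitivity law that corresponds to the vanishing axiom (their
Proposition~5.4). Their argument, like Bartha's, splits off a subspace of
fixed vectors. We instead derive existence from uniqueness for the
adjoint, as in the classical Fredholm alternative. Our contribution is to
show that these ideas yield all of Theorem~\ref{thm:main} without
splitting anything.

We fix notation in Section~\ref{sec:background} and check that
contractions form a dagger monoidal subcategory in
Section~\ref{sec:contractions}. We solve \eqref{eqn:steady} in
Section~\ref{sec:catalysts}, and deduce the theorem in
Section~\ref{sec:main}.

\section{Background}\label{sec:background}

\subsection{Dagger additive categories}

A \emph{dagger additive category} is an additive category with a
contravariant, involutive, identity-on-objects functor $(-)\dg$ that
takes each biproduct injection to the corresponding projection. It is
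symmetric monoidal under $\oplus$, with symmetry $\sigma$. As usual, we
suppress associators and unitors. We write $gf$ for ``first $f$, then
$g$''. An arrow $f$ is an \emph{isometry} if $f\dg f=1$, a
\emph{coisometry} if $ff\dg=1$, and \emph{unitary} if both hold. Each of
these classes is a symmetric monoidal subcategory.

Arrows between direct sums are matrices, and the dagger is additive and
acts on them as the conjugate transpose. For $u\colon T\to A$ and
$x\colon T\to X$, we write $\col{u,x}\colon T\to A\oplus X$ for the
column with entries $u$ and $x$. Thus
\begin{equation}\label{eqn:pairing}
  \col{u,x}\dg\col{u',x'}=u\dg u'+x\dg x'.
\end{equation}

\begin{definition}[Pseudoinverse]
  A \emph{pseudoinverse} of $h\colon A\to B$ is an arrow
  $h^+\colon B\to A$ satisfying
  \[
    hh^+h=h,\qquad h^+hh^+=h^+,\qquad (hh^+)\dg=hh^+,\qquad
    (h^+h)\dg=h^+h.
  \]
\end{definition}

From now on, we work in a fixed dagger additive category in which every
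arrow has a pseudoinverse. As noted in \cite{FS}, we have
$h=(hh^+)\dg h=(h^+)\dg h\dg h$, and therefore
\begin{equation}\label{eqn:definite}
  h\dg h=0\quad\text{implies}\quad h=0.
\end{equation}

\subsection{Trace}

\begin{definition}[Trace {\cite{JSV}}]\label{def:trace}
  A \emph{trace} on a symmetric monoidal category assigns to every
  $f\colon A\oplus X\to B\oplus X$ an arrow $\Tr^X f\colon A\to B$, such
  that the following hold.
  \begin{itemize}
  \item Naturality:
    $\Tr^X\bigl((k\oplus 1)f(h\oplus 1)\bigr)=k(\Tr^X f)h$
    for $h\colon A'\to A$ and $k\colon B\to B'$.
  \item Dinaturality:
    $\Tr^X\bigl((1\oplus h)f\bigr)=\Tr^Y\bigl(f(1\oplus h)\bigr)$
    for $f\colon A\oplus X\to B\oplus Y$ and $h\colon Y\to X$.
  \item Vanishing: $\Tr^0 f=f$ for $f\colon A\to B$, and
    $\Tr^{X\oplus Y}f=\Tr^X\Tr^Y f$ for
    $f\colon A\oplus X\oplus Y\to B\oplus X\oplus Y$.
  \item Superposing: $\Tr^X(h\oplus f)=h\oplus\Tr^X f$ for
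    $h\colon C\to D$.
  \item Yanking: $\Tr^X\sigma_{X,X}=1_X$.
  \end{itemize}
  It is a \emph{dagger trace} if also $\Tr^X(f\dg)=(\Tr^X f)\dg$.
\end{definition}

\section{Contractions}\label{sec:contractions}

\begin{definition}[Contraction]
  An arrow $f\colon A\to B$ is a \emph{contraction} if
  $f\dg f+g\dg g=1$ for some arrow $g$ with domain $A$. We call any such
  $g$ a \emph{defect} of $f$.
\end{definition}

The isometries are the contractions that have $0$ as a defect. The next
lemma also appears in \cite{FS}; we verify it by writing down the
defects.

\begin{lemma}[Closure]\label{lem:closure}
  The contractions are closed under composition, $\oplus$, and the
  dagger. Hence they form a dagger symmetric monoidal subcategory that
  contains all isometries and coisometries.
\end{lemma}

\begin{proof}
  Let $f$ and $h$ have defects $g$ and $k$. Then $f\oplus h$ has defect
  $g\oplus k$. The composite $hf$, when defined, has defect $\col{kf,g}$,
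  because $f\dg(h\dg h+k\dg k)f+g\dg g=1$. Finally, let $q=1-ff\dg$.
  Then $f\dg$ has defect $\col{q,gf\dg}$, because
  \[
    q\dg q+fg\dg gf\dg=q^2+f(1-f\dg f)f\dg=(q+ff\dg)q=1-ff\dg.\qedhere
  \]
\end{proof}

\section{Catalysts}\label{sec:catalysts}

The whole proof rests on the following observation.

\begin{lemma}[Conservation]\label{lem:conservation}
  Let $f\colon A\oplus X\to B\oplus X$ be a contraction with defect $g$,
  and suppose that $f\col{u,x}=\col{v,x}$. Then
  \[
    u\dg u=v\dg v+w\dg w,\qquad\text{where } w=g\col{u,x}.
  \]
  In particular, if $u=0$, then $v=0$.
\end{lemma}

\begin{proof}
  By \eqref{eqn:pairing}, we have
  \[
    u\dg u+x\dg x=\col{u,x}\dg(f\dg f+g\dg g)\col{u,x}
    =v\dg v+x\dg x+w\dg w.
  \]
  Now cancel $x\dg x$. If $u=0$, then $\col{v,w}\dg\col{v,w}=0$, so
  $\col{v,w}=0$ by \eqref{eqn:definite}.
\end{proof}

\begin{lemma}[Steady states]\label{lem:steady}
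  For every contraction $f\colon A\oplus X\to B\oplus X$, there is a
  unique $t\colon A\to B$ such that $f\col{1,x}=\col{t,x}$ for some
  $x\colon A\to X$.
\end{lemma}

\begin{proof}
  For uniqueness, subtract two solutions to get
  $f\col{0,x-x'}=\col{t-t',x-x'}$. By Lemma~\ref{lem:conservation},
  $t=t'$.

  For existence, write
  \[
    f=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad e=1-d,\qquad p=1-ee^+.
  \]
  Then $p\dg=p$ and $pe=0$, so $pd=p$ and $d\dg p=p$. Therefore
  \[
    f\dg\col{0,p}=\col{c\dg p,\,p}.
  \]
  Since $f\dg$ is a contraction, Lemma~\ref{lem:conservation} gives
  $c\dg p=0$. Hence $pc=0$, that is, $c=ee^+c$. So $x=e^+c$ satisfies
  $c=(1-d)x$, and $f\col{1,x}=\col{a+bx,\,c+dx}=\col{a+bx,\,x}$.
\end{proof}

\begin{definition}[Trace and catalyst]
  In the situation of Lemma~\ref{lem:steady}, we define $\Tr^X f=t$, and
  we call $x$ a \emph{catalyst} for $f$.
\end{definition}

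A catalyst need not be unique. By the lemma, any one of them computes the
trace.

\section{Proof of the main result}\label{sec:main}

It remains to see that $\Tr$ preserves the dagger and the four
subcategories, and that it satisfies the axioms. Both are done by looking
at catalysts.

\begin{lemma}[Properties of the trace]\label{lem:preserve}
  Let $f\colon A\oplus X\to B\oplus X$ be a contraction. Then $\Tr^X f$
  is a contraction, and $\Tr^X(f\dg)=(\Tr^X f)\dg$. If $f$ is an
  isometry, a coisometry, or unitary, then so is $\Tr^X f$.
\end{lemma}

\begin{proof}
  Let $f\col{1,x}=\col{t,x}$ and $f\dg\col{1,y}=\col{s,y}$.
  Lemma~\ref{lem:conservation} with $u=1$ says that $t$ is a contraction
  with defect $g\col{1,x}$, where $g$ is any defect of $f$. If $f$ is an
  isometry, we can take $g=0$, so $t$ is an isometry. Next,
  \[
    t+y\dg x=\col{1,y}\dg f\col{1,x}=\col{s,y}\dg\col{1,x}=s\dg+y\dg x,
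  \]
  so $s=t\dg$. If $f$ is a coisometry, then $f\dg$ is an isometry, hence
  so is $s$, and $t$ is a coisometry. The unitary case follows from the
  previous two.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemmas~\ref{lem:closure} and~\ref{lem:preserve}, it suffices to
  verify the five axioms of Definition~\ref{def:trace} for contractions.
  In each case, we exhibit a catalyst for the arrow being traced on the
  left-hand side, and use the uniqueness in Lemma~\ref{lem:steady}.
  \begin{itemize}
  \item \emph{Naturality.} If $f\col{1,x}=\col{t,x}$, then
    \[
      (k\oplus 1)f(h\oplus 1)\col{1,xh}=(k\oplus 1)f\col{1,x}h
      =\col{kth,xh}.
    \]
  \item \emph{Dinaturality.} If $f(1\oplus h)\col{1,y}=\col{t,y}$, then
    \[
      (1\oplus h)f\col{1,hy}=(1\oplus h)\col{t,y}=\col{t,hy}.
    \]
  \item \emph{Vanishing.} For the zero object, $f\col{1,0}=\col{f,0}$.
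    For $X\oplus Y$, let $f\col{1_{A\oplus X},y}=\col{s,y}$ and
    $s\col{1_A,x}=\col{t,x}$, so that $t=\Tr^X\Tr^Y f$. Precomposing the
    first of these two equations with $\col{1_A,x}$ gives
    \[
      f\col{1_A,x,z}=\col{t,x,z},\qquad\text{where } z=y\col{1_A,x}.
    \]
  \item \emph{Superposing.} Let $\pi_1,\pi_2$ be the projections of
    $C\oplus A$. If $f\col{1,x}=\col{t,x}$, then
    \[
      (h\oplus f)\col{1_{C\oplus A},x\pi_2}
      =\col{h\pi_1,t\pi_2,x\pi_2}=\col{h\oplus t,x\pi_2}.
    \]
  \item \emph{Yanking.} We have $\sigma_{X,X}\col{1,1}=\col{1,1}$.
    \qedhere
  \end{itemize}
\end{proof}

\begin{remark}[Agreement with the earlier traces]
  The proof of Lemma~\ref{lem:steady} gives $\Tr^X f=a+b(1-d)^+c$, which
  is Bartha's formula \cite{Bartha}. Moreover, catalysts $x$ for $f$ and
  $y$ for $f\dg$ satisfy $c=(1-d)x$ and $b=y\dg(1-d)$. These are the two
  factorizations required by the kernel-image trace \cite{MSS}, whose
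  value is then $a+bx$. So our trace is the same as the one in \cite{FS}.
\end{remark}

\section*{Conclusion}

We proved the theorem of Fairbanks and Selinger by characterizing the
trace of a contraction as its unique steady-state output. Pseudoinverses
entered in two places: they gave the implication \eqref{eqn:definite},
and they gave the projection $p$ in Lemma~\ref{lem:steady}. Everything
else came from cancelling $x\dg x$ or $y\dg x$ from an equation, and from
substituting one steady state into another.

\end{document}
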